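\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbS}{\mathbb S}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\gen}{_{\mathrm{gen}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\TSM}{\cK_{g,n}(\cM,d)}
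\newcommand{\tsm}{\bK_{g,n}(\cM,d)}
\newcommand{\SM}{\cK_{g,n}(\bM,d)}
\newcommand{\sm}{\bK_{g,n}(\bM,d)}
\newcommand{\step}[1]{\par\smallskip{\sc #1}}

\begin{document}
\title{Twisted stable maps by uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abramovich and Vistoli on the moduli
of twisted stable maps to a tame Deligne--Mumford stack. It is deduced from
the case of ordinary stable maps by means of finite \'etale covers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $\bbS$ denotes a noetherian scheme.

\subsection{Stable maps to a scheme}
Let $\bM$ be a projective $\bbS$-scheme with a relatively ample sheaf
$\cO(1)$. Like the earlier treatments of twisted stable maps, ours takes the
following result as known. See \cite{Ko,BM}, and \cite[\S2]{AO} for an
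arbitrary base.

\begin{theorem}\label{Th:classical}
The stable $n$-pointed maps of genus $g$ and degree $d$ to $\bM$ form a proper
algebraic stack $\SM$ over $\bbS$, with finite diagonal and with projective
coarse moduli space $\sm$.
\end{theorem}

\subsection{Stable maps to a stack}
Suppose that $\bM$ is the coarse moduli space of a proper Deligne--Mumford
stack $\cM$ over $\bbS$, and that $\cM$ is \emph{tame}: the stabilizer of each
geometric point has order invertible in its field. Maps from nodal curves to
$\cM$ need not have limits. Abramovich and Vistoli found that limits exist
once the curve may have stabilizers at its nodes and markings. The resulting
\emph{twisted stable maps} form a category $\TSM$, whose definition is
recalled in \S\ref{Sec:definitions}. Our purpose is to prove their main
theorem \cite[Theorem 1.4.1]{AV}.

\begin{theorem}[Abramovich--Vistoli]\label{Th:main}\
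\begin{enumerate}
\item $\TSM$ is an algebraic stack, proper over $\bbS$.
\item It has a projective coarse moduli space $\tsm$.
\item Passage to coarse spaces gives a commutative square
$$\begin{array}{ccc}\TSM&\to&\SM\\ \downarrow&&\downarrow\\
\tsm&\to&\sm.\end{array}$$
The upper morphism is proper, quasifinite, of Deligne--Mumford type and tame.
The lower one is finite. Consequently $\TSM$ is Deligne--Mumford whenever
$\SM$ is.
\end{enumerate}
\end{theorem}

We add no hypothesis on $\bbS$ or $\cM$, and the nodes need not be balanced.

\subsection{Earlier proofs}
The proof in \cite{AV} verifies Artin's criteria, using the cotangent complex
and a Grothendieck existence theorem for stacks. It then proves the valuative
criterion by a purity lemma, and boundedness by a separate induction on the
base.

The shortest later proof we know is that of Abramovich, Olsson and Vistoli
\cite{AOV}, who consider balanced curves and allow tame Artin targets. It
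rests on three theorems of Olsson: the construction of the stack of twisted
curves by logarithmic geometry \cite{O1}, the algebraicity of Hom-stacks
\cite{O2}, and their boundedness \cite{O3}. The valuative criterion and
quasifiniteness still require their own arguments. The results of Lieblich
\cite{Li} and of Hall and Rydh \cite{HR} offer other routes to algebraicity,
again through Artin's criteria.

The proof below uses none of these results. It involves no deformation theory,
no algebraization and no valuative criterion. Algebraicity, boundedness and
properness are inherited together from Theorem \ref{Th:classical}. The other
inputs are classical, and are stated in Section \ref{Sec:generalities}.

\subsection{The idea}
Suppose first that $\cM=[Y/G]$, with $Y$ projective and $G$ finite. A twisted
stable map is then an ordinary stable map $D\to Y$ with an action of $G$,
subject to a condition on fixed points. The Hurwitz formula shows that this
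condition is open and closed, so properness follows from Theorem
\ref{Th:classical} for $Y$ (Section \ref{Sec:quotients}).

Most stacks are not of this form. However, the problem is local on $\SM$, and
over a family of stable maps $C\to\bM$ only the stack $\cX=\cM\times_\bM C$
matters. Its fibers have dimension one. Even such a stack may fail to be a
quotient by a finite group: the complex weighted projective line
$\mathbb P(1,2)$ is simply connected. We show that, locally on the base, the
failure disappears when some orbifold points are added to $C$ in general
position (Section \ref{Sec:uniformization}). It does not matter that $\cX$ may
be nonreduced or nonflat, because \'etale covers ignore nilpotents and extend
from a fiber to a neighborhood. Finally, the original moduli problem is open
and closed in the one with added points (Section \ref{Sec:roots}).

\subsection{Attributions}
Abramovich, Corti and Vistoli observed that for $\cM=\cB G$ admissible covers
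allow one to bypass the delicate steps of \cite{AV}, and they expressed the
hope that the general construction could be simplified as well
\cite[\S1.3]{ACV}. The case of $[Y/G]$ is treated in \cite[\S4]{AGOT} and
\cite{JKK}. Section \ref{Sec:quotients} is a version of this known case. It
uses the familiar construction of Hurwitz stacks from curves with a group
action \cite{Ek,BR} and the fixed point stacks of \cite{Ro}.

The uniformization of smooth complex orbifold curves goes back to Bundgaard,
Nielsen and Fox \cite{Fox}. For smooth stacky curves it is due to Behrend and
Noohi \cite{BN}; see also \cite{No}. The root construction comes from
\cite{Ca,AGV}, and was used to specialize tame covers in \cite{LO}. From
\cite{AV} we borrow the remark that a twisted curve is finite over
$\cM\times_\bM C$, the approach to fibers and automorphisms in
\S\ref{Sec:fibers}, and the descent argument in Step 3 of Proposition
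\ref{Prp:roots}. All three are proved here. What is new, to our knowledge, is
the reduction of the general theorem to finite quotients through Theorem
\ref{Th:uniformization}.

\section{Preliminaries on covers and stacks}\label{Sec:generalities}

\subsection{Standard results}
Finite morphisms of stacks are representable by convention. A \emph{cover} is
a finite \'etale surjection, and \emph{projective} means proper with a
relatively ample invertible sheaf. We use the following facts.

\begin{itemize}
\item[(A)] A finitely presented algebraic stack $\cX$ with finite diagonal
over a scheme has a coarse moduli space $X$, whose formation commutes with
flat base change. The map $\cX\to X$ is proper and quasifinite. If $\cX$ is
proper over a noetherian base, so is $X$ \cite{KM,Ry}.

\item[(B)] A noetherian Deligne--Mumford stack receives a finite surjection
from a scheme \cite[16.6]{LMB}.

\item[(C)] Covers of noetherian schemes satisfy effective descent along finite
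surjections \cite[IX, 4.12]{SGA1}. The category of covers is unchanged by a
universal homeomorphism \cite[VIII, 1.1]{SGA4}. For a proper scheme over a
henselian local ring, it is unchanged by restriction to the closed fiber
\cite[XII, 5.9 bis]{SGA4}.

\item[(D)] Let $A\subset\tilde A$ be a finite extension of rings with a common
ideal $I$. To give a finite projective $A$-module is to give such modules over
$\tilde A$ and $A/I$, with an isomorphism between them over $\tilde A/I$
\cite[\S2]{Mi}. The same follows for finite \'etale algebras, as \'etaleness
is tested on fibers.

\item[(E)] Let $U$ be a smooth connected curve over an algebraically closed
field $k$. Its tame fundamental group is topologically finitely generated
\cite[XIII, 2.12]{SGA1}. By Tsen's theorem, $H^2(k(U),A)=0$ for every finite
abelian group $A$ of order invertible in $k$. If $U$ is projective, its
Jacobian is divisible, so a line bundle of degree divisible by $N$ is an
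$N$-th power.

\item[(F)] If $U$ is the complement of $r$ points in a smooth projective curve
$\overline U$ over $k$, possibly disconnected, put
$\chi(U)=2\chi(\cO_{\overline U})-r$. The Hurwitz formula says that
$\chi(U')=e\,\chi(U)$ for a cover $U'\to U$ of degree $e$ which is tamely
ramified at infinity.
\end{itemize}

\subsection{Tame stacks}\label{Sec:tame}
Let $\cX$ be a separated, finitely presented, tame Deligne--Mumford stack over
a scheme $S$, with coarse space $X$. \'Etale locally on $X$ there is a
\emph{chart}
$$\cX=[\Spec A/\Gamma],\qquad X=\Spec A^\Gamma,\qquad |\Gamma|\in A^\times$$
\cite[11.3.1]{O4}. Indeed, over a strict henselization of $X$, an \'etale
atlas has a component which is finite and local. This component is a simply
connected cover, so it is Galois, and its group is the stabilizer.

By averaging, $A^\Gamma$ is a direct summand of $A$, and taking invariants is
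exact and commutes with tensor products over $A^\Gamma$. Hence:
\begin{itemize}
\item[(G)] The formation of $X$ commutes with every base change $X'\to X$. The
coarse space of a closed substack is closed in $X$. If $\cX$ is flat over $S$,
so is $X$.
\item[(H)] If all stabilizers act trivially on the fibers of a line bundle,
then the bundle is pulled back from $X$. (The average of a local generator is
an invariant generator.)
\end{itemize}

An action of a finite group $G$ on $Y$ is \emph{tame} if $[Y/G]$ is tame. This
restricts only the stabilizers. We never assume that $|G|$ is invertible.

\section{Twisted stable maps and twisted sections}

\subsection{Definitions}\label{Sec:definitions}
An \emph{$n$-marked curve} over $S$ is a proper, flat, finitely presented
algebraic space $D\to S$ whose geometric fibers are nodal curves, together
with disjoint closed subspaces $\Delta_1,\dots,\Delta_n$ of the smooth locus,
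\'etale over $S$. It is \emph{$n$-pointed} if the geometric fibers are
connected and the $\Delta_i$ are sections. We write $D\gen$ for the smooth
locus minus the markings. On a geometric fiber,
\begin{equation}\label{Eq:chi}
\chi(D\gen)=2\chi(\cO_D)-\sum\deg\Delta_i,
\end{equation}
so this number is locally constant on $S$. A map from $D$ to a scheme is
\emph{stable} if, on every geometric fiber, each contracted component $E$ of
$D\gen$ has $\chi(E)<0$. For pointed curves this is Kontsevich's condition.

\begin{definition}[{\cite[\S4]{AV}}]
A \emph{twisted $n$-pointed curve} over $S$ is a proper tame Deligne--Mumford
stack $\cC\to S$, \'etale locally a nodal curve, with disjoint closed
substacks $\Sigma_1,\dots,\Sigma_n$ of its smooth locus which are \'etale
gerbes over $S$. The coarse spaces are to form an $n$-pointed curve $C$, and
$\cC\to C$ is to be an isomorphism over $C\gen$.

A \emph{twisted stable map} of genus $g$ and degree $d$ is a representable
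morphism $\cC\to\cM$ from such a curve, for which $C\to\bM$ is stable of genus
$g$ and degree $d$.
\end{definition}

An arrow of $\TSM$ is a cartesian square of twisted curves respecting the
markings, with an isomorphism between the two maps to $\cM$. Arrows are taken
up to $2$-isomorphism. They have no nontrivial $2$-automorphisms, since a
representable morphism is faithful. By (G), the category $\TSM$ is fibered in
groupoids and maps to $\SM$. The equivalent description by atlases in
\cite[\S3]{AV} will not be needed.

\subsection{The relative statement}\label{Sec:relative}
Let $(C,p)$, with $p=(p_1,\dots,p_n)$, be a projective pointed curve over a
scheme $T$. Let $\cX$ be a proper, finitely presented, tame Deligne--Mumford
stack over $T$ with coarse space $C$.

\begin{definition}
A \emph{twisted section} of $\cX$ over a $T$-scheme $S$ is a twisted
$n$-pointed curve $\cC$ over $S$, with a representable $S$-morphism
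$\cC\to\cX_S$ which identifies the coarse pointed curve of $\cC$ with
$(C,p)_S$. Twisted sections form a category $\Sec(\cX,p)$, fibered in
groupoids over $T$.
\end{definition}

\begin{lemma}\label{Lem:stack}
$\Sec(\cX,p)$ is a stack for the \'etale topology.
\end{lemma}

\begin{proof}
The morphism $\cC\to\cX_S$ is representable, proper and quasifinite, hence
finite. A twisted section is therefore a quasicoherent algebra on $\cX_S$ with
$n$ ideals, subject to conditions which are \'etale local on $S$. Such data
descend, and so do their isomorphisms.
\end{proof}

The fibers of $\TSM\to\SM$ are stacks of twisted sections. Theorem
\ref{Th:main} will thus be a formal consequence of the following.

\begin{theorem}\label{Th:relative}
If $T$ is noetherian, then $\Sec(\cX,p)$ is a tame Deligne--Mumford stack,
proper and quasifinite over $T$.
\end{theorem}

\section{Quotients by finite groups}\label{Sec:quotients}

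\subsection{Admissible actions}
Let a finite group $G$ act tamely on a marked curve $D$ over $S$, preserving
each $\Delta_i$. Then $C=D/G$, with the subspaces $\Delta_i/G$, is a marked
curve. By (G) this can be checked on geometric fibers. There the invariants of
$k[[z]]$ form a power series ring. Those of $k[[z]]\times_kk[[w]]$ form a ring
of the same type if the branches are preserved, and a power series ring
otherwise. In particular the quotient map $h\colon D\to C$ sends $D\gen$ into
$C\gen$.

\begin{definition}
The action is \emph{admissible} if it is free on $h^{-1}(C\gen)$.
\end{definition}

This is a condition on geometric fibers. Since $h$ is \'etale along a free
orbit, a free orbit over $C\gen$ lies in $D\gen$. So for an admissible action
$D\gen\to C\gen$ is a $G$-torsor. On each geometric fiber it is tamely
ramified at infinity.

\begin{lemma}\label{Lem:admissible}
If $S$ is noetherian, the set of points of $S$ over which the action is
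admissible is open and closed.
\end{lemma}

\begin{proof}
For $\gamma\ne1$ in $G$, let $S_\gamma$ be the set of points $s$ such that
$\gamma$ is the identity on some irreducible component of $D_s$. It is closed,
by semicontinuity of the fiber dimension of the fixed locus $D^\gamma\to S$.

It is also open. Let $x$ be the generic point of such a component. The order
of $\gamma$ is invertible in $\cO_{S,s}$, so averaging splits $A=\cO_{D,x}$ as
an $\cO_{S,s}$-module into $A^\gamma\oplus A'$. As $\gamma$ acts trivially on
the field $A/\m_sA$, we have $A'=\m_sA'$, whence
$A'\subset\bigcap_j\m_s^jA=0$. Thus $\gamma$ is the identity on an open
neighborhood of $x$. The image of this neighborhood in $S$ is open and
contained in $S_\gamma$.

No fiber over $S_\gamma$ is admissible, so we may assume that every $S_\gamma$
is empty. On a geometric fiber, apply (F) over the dense open subset of
$C\gen$ where $h$ is a torsor, and then put back the missing points. This
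gives
$$|G|\,\chi(C\gen)-\chi(D\gen)=
\sum_{c\in C\gen}\Bigl(|G|-\#\bigl(h^{-1}(c)\cap D\gen\bigr)\Bigr).$$
Each term on the right is nonnegative, and vanishes exactly when the orbit
$h^{-1}(c)$ is free. So the fiber is admissible if and only if the left side
is zero. By \eqref{Eq:chi}, the left side is locally constant on $S$.
\end{proof}

\subsection{Properness}
Let $G$ act tamely on a projective scheme $Y$ over a noetherian scheme $T$.
Choose a relatively ample sheaf on $Y/G$, and pull it back to $Y$.

\begin{proposition}\label{Prp:quotient}
$\cK_{g,n}([Y/G],d)$ is a proper algebraic stack over $T$ with finite
diagonal.
\end{proposition}

\begin{proof}
{\sc Step 1: translation into equivariant maps.}
Pullback along $Y\to[Y/G]$ identifies stacks $\cC$ representable over
$[Y/G]_S$ with algebraic spaces $D$ carrying a $G$-action and an equivariant
map $u\colon D\to Y_S$. The inverse is $\cC=[D/G]$. The action on $D$ is tame
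because the action on $Y$ is. Closed substacks $\Sigma_i$ correspond to
invariant closed subspaces $\Delta_i$, and $\Sigma_i$ is an \'etale gerbe over
$S$ exactly when $\Delta_i$ is \'etale over $S$ and $\Delta_i/G=S$. Hence
$\cC$ is a twisted pointed curve if and only if $D$ is a marked curve, $C=D/G$
is pointed, and the action is admissible.

In that case $C\to Y/G$ is stable if and only if $u$ is. Indeed, on a
geometric fiber let $E'$ be a component of $D\gen$, lying over a component $E$
of $C\gen$. By (F), the numbers $\chi(E')$ and $\chi(E)$ have the same sign.
Since $Y\to Y/G$ is finite, $E'$ is contracted exactly when $E$ is.

If $C\to Y/G$ has genus $g$ and degree $d$, then on geometric fibers
\begin{equation}\label{Eq:bounds}
\begin{gathered}
\#\pi_0(D)\le|G|,\qquad \deg\Delta_i\le|G|,\qquad \deg u=|G|\,d,\\
\chi(D\gen)=|G|(2-2g-n).
\end{gathered}
\end{equation}

\step{Step 2: a proper stack of maps.}
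Let $\cN$ be the stack of $n$-marked curves $D$ with a stable map
$u\colon D\to Y$ satisfying \eqref{Eq:bounds}; no action is given. The
connected components of the fibers of $D$ are parametrized by a finite \'etale
scheme over the base \cite[7.8.10]{EGA}. Numbering them, and the points of
each $\Delta_i$, defines a cover of $\cN$. This cover is a disjoint union of
products of stacks $\cK_{g_a,n_a}(Y,d_a)$. The union is finite by
\eqref{Eq:chi} and \eqref{Eq:bounds}. So by Theorem \ref{Th:classical}, the
stack $\cN$ is algebraic and proper, with finite diagonal.

\step{Step 3: adding the action.}
Let $\cN^G$ classify objects of $\cN$ with a $G$-action on the marked curve
making $u$ equivariant. Such an action is a family of isomorphisms
$\sigma_\gamma\colon(D,\gamma\circ u)\to(D,u)$ in $\cN$ with
$\sigma_\gamma\sigma_\delta=\sigma_{\gamma\delta}$. These equations define a
closed subscheme of a finite product of finite $\Isom$ schemes. Thus
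$\cN^G\to\cN$ is finite.

By Step 1, the category $\cK_{g,n}([Y/G],d)$ is the locus in $\cN^G$ where the
action is admissible and $D/G$ is a pointed curve of genus $g$ and degree $d$.
The first condition is open and closed by Lemma \ref{Lem:admissible}. The
second fixes locally constant invariants of the marked curve $D/G$, so it is
open and closed too.
\end{proof}

\subsection{Fibers and automorphisms}\label{Sec:fibers}

\begin{proposition}\label{Prp:relative-quotient}
Theorem \ref{Th:relative} holds if $\cX=[Y/G]$, with $Y$ projective over $T$
and $G$ finite.
\end{proposition}

\begin{proof}
We may take $T$ connected. The identity of $C=Y/G$ is a stable map, of some
genus $g$ and degree $d$, and
$$\Sec(\cX,p)=\cK_{g,n}(\cX,d)\times_{\cK_{g,n}(C,d)}T.$$
By Theorem \ref{Th:classical} and Proposition \ref{Prp:quotient}, this is a
proper algebraic stack with finite diagonal. The remaining assertions concern
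geometric fibers, so let $T=\Spec k$ with $k$ algebraically closed. A
$k$-point is a pair $(D,u)$ as above with $D/G=C$.

There are finitely many such pairs up to isomorphism. By (E) there are
finitely many choices for the tame torsor $D\gen\to C\gen$. The curve $D$ is
obtained from the smooth completion of $D\gen$ by gluing some points at
infinity in pairs, and its markings are the points over the $p_i$. Finally,
$u$ is a $C$-morphism to the finite $C$-scheme $Y$. It is determined by its
restrictions to the generic points of $D$, which admit finitely many choices.

Now fix $(D,u)$, and choose a point $x_j\in D\gen(k)$ over each irreducible
component of $C$. An automorphism $\sigma$ of $(D,u)$, defined over $k$ or
over $k[\epsilon]/(\epsilon^2)$, restricts to an automorphism of the torsor
$D\gen\to C\gen$. So $\sigma(x_j)=\gamma_j^{-1}x_j$ for a unique
$\gamma_j\in G$, and $\gamma_j$ fixes $u(x_j)$ because $u\sigma=u$. The
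$\gamma_j$ determine $\sigma$ on $D\gen$, which is schematically dense in $D$.
Hence there are no infinitesimal automorphisms, and $\Aut(D,u)$ embeds in the
product of the stabilizers of the $u(x_j)$. The stack is therefore
Deligne--Mumford and tame.
\end{proof}

\section{Adding orbifold points}\label{Sec:roots}

\subsection{The root construction}\label{Sec:root-construction}
Keep the notation of \S\ref{Sec:relative}. Let $N>1$ be invertible on $T$, and
let $q=(q_1,\dots,q_m)$ be disjoint sections of $C\gen$. Let $C'\to C$ be the
stack of $N$-th roots of the divisor $\sum q_j$ \cite{Ca,AGV}. Where this
divisor has equation $x=0$, we have
$$C'=[W/\bmu_N],\qquad W=\Spec\cO_C[z]/(z^N-x).$$
We mark $C'$ by the gerbes $\{z=0\}$ over the $q_j$, and put
$$\cX'=\cX\times_CC'.$$
The charts show that $\cX'$ is again a proper tame Deligne--Mumford stack with
coarse space $C$.

\subsection{Comparison of twisted sections}

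\begin{proposition}\label{Prp:roots}
The functor $\cC\mapsto\cC\times_CC'$ identifies $\Sec(\cX,p)$ with an open
and closed substack of $\Sec(\cX',(p,q))$.
\end{proposition}

\begin{proof}
We work over a $T$-scheme $S$, which we omit from the notation. Let $U=C\gen$
be the general locus of $(C,p)$, so that $U$ contains the $q_j$. Let $U'$ be
its preimage in $C'$.

\step{Step 1: the substack.}
Consider the following condition on a twisted section $\cC'\to\cX'$:
\begin{itemize}
\item[$(*)$] the stabilizers of $\cC'$ over the $q_j$ map trivially to those
of $\cX$.
\end{itemize}
\'Etale locally on $S$, the marking over $q_j$ has a section with constant
automorphism group. Each element of this group gives a section of an
automorphism scheme of $\cX$. That scheme is separated and unramified, so
$(*)$ is an open and closed condition on $S$.

If $\cC$ is a twisted section of $\cX$, then $\cC\times_CC'$ equals $\cC$ away
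from $q$ and equals $U'$ over $U$. So it is a twisted section of $\cX'$
satisfying $(*)$. We must show that this gives an equivalence.

Twisted sections are sheaves of algebras with ideals, so they and their
isomorphisms can be glued along $C=(C\smallsetminus q)\cup U$. Over
$C\smallsetminus q$ the functor changes nothing. Over $U$, a twisted section
of $\cX$ is an ordinary section $U\to\cX$. It therefore suffices to prove the
claims of the next two steps.

\step{Step 2: the curve.}
\emph{Under $(*)$, the map $\cC'\to C'$ is an isomorphism over $U$, and
respects the markings there.}

The stabilizer $\Gamma$ of $\cC'$ over $q_j$ injects into that of $\cX'$, so
by $(*)$ it injects into $\bmu_N$. Thus $\cC'_U\to U'$ is representable, and
hence finite. On a geometric fiber, the completion of $\cC'$ over $q_j$ is
$[\Spec k[[w]]/\Gamma]$ with $\Gamma$ acting faithfully. So $x=z^N$ vanishes
to order $|\Gamma|\le N$ in $w$, which forces $z$ to be a uniformizer.
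Therefore $\cC'_U\to U'$ is \'etale on fibers, and so \'etale, both stacks
being flat over $S$. It has degree one away from $q$, so it is an isomorphism.

In the chart $W$, the marking of $\cC'$ over $q_j$ is \'etale over $S$ with
one point in each geometric fiber. So it is a section, on which $z$ takes some
value $a\in\cO_S$. Invariance gives $\zeta a=a$ for a primitive $N$-th root of
unity $\zeta$, which exists \'etale locally. As $\zeta-1$ is a unit, $a=0$.

\step{Step 3: the map.}
\emph{Composition with $U'\to U$ identifies sections $U\to\cX$ with the
$C$-morphisms $U'\to\cX$ which are trivial on stabilizers.}

For two sections $s$ and $s'$, the $U$-scheme $\Isom(s,s')$ has the same
sections over $U$ as over $U'$, because $U$ is the coarse space of $U'$. This
proves full faithfulness. Essential surjectivity is then \'etale local on $U$,
and is clear away from $q$. So we may assume $\cX=[V/H]$, with $V$ a scheme
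and $H$ finite.

Over the strict henselization of $U$ at a point of $q_j$, we have
$U'=[W/\bmu_N]$ with $W$ strictly henselian. The $H$-torsor $U'\times_\cX V$
is thus classified by a homomorphism $\bmu_N\to H$. This is the map on
stabilizers, so the torsor is trivial. Hence, \'etale locally on $U$, the
morphism $U'\to\cX$ lifts to the scheme $V$, and so factors through $U$.
\end{proof}

\section{Uniformization}\label{Sec:uniformization}

\subsection{The statement}

\begin{theorem}\label{Th:uniformization}
Let $\cX\to C\to T$ be as in \S\ref{Sec:relative}, with $T$ noetherian.
\'Etale locally on $T$, one can choose $N$ and $q$ as in
\S\ref{Sec:root-construction} so that $\cX'\simeq[Y/G]$, with $Y$ projective
over $T$ and $G$ finite.
\end{theorem}

Call a Deligne--Mumford stack \emph{uniformizable} if it has a cover by an
algebraic space. A cover is an algebraic space exactly when every stabilizer
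acts freely on the corresponding fiber.

\subsection{The smooth case}

\begin{lemma}\label{Lem:smooth}
Let $\cX$ be a smooth, connected, proper, tame Deligne--Mumford stack of
dimension one over an algebraically closed field $k$, with coarse space $B$.
Let $N>1$ be invertible in $k$ and divisible by the orders of all stabilizers.
There is a dense open subset $B^0\subset B$ such that $\cX'$ is uniformizable
whenever $q$ consists of $N$ distinct points of $B^0$.
\end{lemma}

\begin{proof}
{\sc Step 1: making the generic stabilizer constant and abelian.}
Let $\cH$ be the subgroup of the inertia of $\cX$ which acts trivially on the
tangent bundle. Take a chart $[V/\Gamma]$ with $V$ connected. An element of
$\Gamma$ which fixes a point and acts trivially on its tangent line fixes a
uniformizer, by averaging, and so acts trivially on $V$. Therefore
$\cH|_V=V\times\ker(\Gamma\to\Aut V)$. So $\cH$ is a finite \'etale group over
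$\cX$, and is generically the whole inertia. Let $H$ be its fiber.

Let $\cX_1$ be a connected component of the cover $\Isom_\cX(H,\cH)$ of $\cX$
which parametrizes group isomorphisms. Let $B_1$ be its coarse space. An
automorphism of an object $(\xi,\phi)$ of $\cX_1$ is an automorphism of $\xi$
centralizing $\cH_\xi$. Hence $\phi$ identifies the subgroup of the inertia of
$\cX_1$ which acts trivially on the tangent bundle with the center $A$ of $H$.

\step{Step 2: a faithful family of line bundles.}
The generic fiber of $\cX_1\to B_1$ is a gerbe over $k(B_1)$ banded by the
constant group $A$. By (E) it is $\cB A$, so each character of $A$ defines a
line bundle on it. Extend this bundle to a coherent sheaf on $\cX_1$ and take
the double dual. The result is a line bundle on which $A$ acts everywhere by
the given character. Together with the tangent bundle, these form a list
$\cL_1,\dots,\cL_s$ such that every stabilizer of $\cX_1$ acts faithfully on
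the fiber of $\bigoplus\cL_i$. By (H), each $\cL_i^{\otimes N}$ is the
pullback of a line bundle $M_i$ on $B_1$.

\step{Step 3: Kummer covers.}
The map $B_1\to B$ is generically \'etale, since $\cX_1\to\cX\to B$ is. Let
$B^0$ be the complement of its branch locus, and let $q$ consist of $N$ points
of $B^0$. By (E), the bundle $\cO_B(\sum q_j)$ is an $N$-th power. So there is
a cyclic covering $\tilde B\to B$ of degree $N$, totally ramified over $q$ and
\'etale elsewhere, and $[\tilde B/\bmu_N]$ is the root stack $B'$. Hence
$$\cX_2=\cX_1\times_B\tilde B$$
is a cover of $\cX'$.

The curve $B_2=B_1\times_B\tilde B$ is a cyclic covering of $B_1$ of degree
$N$, branched along a nonempty reduced divisor. So it is smooth and connected.
The pullback of $M_i$ to $B_2$ has degree divisible by $N$, and by (E) it
equals $P_i^{\otimes N}$ for some $P_i$. On $\cX_2$ the bundle
$\cL_i\otimes P_i^{-1}$ has trivial $N$-th power, and so comes from a
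$\bmu_N$-torsor. A stabilizer acts on the fiber of this torsor through its
character on $\cL_i$. By Step 2 it acts freely on the fiber of the product of
the $s$ torsors. This product is the required cover.
\end{proof}

\subsection{Proof of Theorem \ref{Th:uniformization}}\

\step{Step 1: over an algebraically closed field.}
Let $T=\Spec k$ with $k$ algebraically closed. Let $N>1$ be invertible in $k$
and divisible by the orders of all stabilizers of $\cX$. We claim that there
is a dense open subset $C^0\subset C\gen$ such that $\cX'$ is uniformizable
whenever $q$ consists of $N$ points of $C^0$ on each irreducible component of
$C$.

Covers are insensitive to nilpotents, so we may assume that $\cX$ is reduced.
By (G) its coarse space is still $C$. Let $\tilde\cX\to\cX$ be the
normalization, and let $\cZ\subset\cX$ and $\tilde\cZ\subset\tilde\cX$ be the
closed substacks defined by the conductor. They have finitely many points.
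Choose $C^0$ disjoint from the image of $\cZ$, and small enough that Lemma
\ref{Lem:smooth} applies to each component of $\tilde\cX$. Then
$\tilde\cX\times_CC'$ has a cover $\tilde Y$ by an algebraic space. Taking
disjoint copies over each component, we arrange that its degree is a constant
$r$ divisible by $N$.

The reductions of $\cZ$ and $\tilde\cZ$ are disjoint unions of stacks
$\cB\Gamma$, with $|\Gamma|$ dividing $N$. A cover of $\cB\Gamma$ of degree
$r$ by an algebraic space is a free $\Gamma$-set with $r$ elements. Such a set
exists and is unique up to isomorphism. So $\cZ$ has a cover of degree $r$ by
an algebraic space. Its pullback to $\tilde\cZ$ is again an algebraic space,
and is therefore isomorphic to $\tilde Y|_{\tilde\cZ}$. By (D), applied on an
\'etale atlas of $\cX'$, the two covers glue to a cover of $\cX'$. All
stabilizers act freely on its fibers, which proves the claim.

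\step{Step 2: over a general base.}
All the data sought are finitely presented. We may therefore replace $T$ by
its strict henselization at a point, with residue field $k$. Apply Step 1 to
$\cX_{\bar k}$. As $k$ is separably closed, the points $q_j$ can be taken
$k$-rational, and they lift to disjoint sections of $C\gen\to T$. This defines
$\cX'$ over $T$, and $\cX'_{\bar k}$ has a cover of degree $r$ by an algebraic
space.

This cover extends to $\cX'$. To see this, choose by (B) a finite surjection
$Z\to\cX'$ from a scheme. By (C), covers of $\cX'$ are covers of $Z$ with
descent data, and likewise over $\bar k$. The schemes $Z$, $Z\times_{\cX'}Z$
and $Z\times_{\cX'}Z\times_{\cX'}Z$ are proper over $T$. So, by (C) again,
their categories of covers are unchanged by passing to $\bar k$.

Let $Y_0\to\cX'$ be the extension. The inertia of $Y_0$ is finite and
unramified, so the points with nontrivial stabilizer form a closed subset.
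This subset is proper over $T$ and misses the closed fiber, so it is empty.
Thus $Y_0$ is an algebraic space. Now
$$Y=\Isom_{\cX'}(\{1,\dots,r\},Y_0)$$
is a torsor over $\cX'$ under the symmetric group $G=\mathfrak S_r$, so that
$\cX'=[Y/G]$. It is a cover of $Y_0$, hence an algebraic space. Being proper
and quasifinite over $C$, it is finite over $C$, and so it is a projective
$T$-scheme.\qed

\section{Conclusion of the proof}

\subsection{Proof of Theorem \ref{Th:relative}}
By Lemma \ref{Lem:stack} the assertion is \'etale local on $T$. So by Theorem
\ref{Th:uniformization} we may assume that $\cX'=[Y/G]$. The assertion holds
for $\Sec(\cX',(p,q))$ by Proposition \ref{Prp:relative-quotient}, and
$\Sec(\cX,p)$ is open and closed in this stack by Proposition
\ref{Prp:roots}.\qed

\subsection{Proof of Theorem \ref{Th:main}}
Let $T\to\SM$ correspond to a stable map $(C,p)\to\bM$, and put
$\cX=\cM\times_\bM C$. By (G) its coarse space is $C$. Since $\cX_S\to\cM$ is
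representable, a morphism $\cC\to\cX_S$ is representable if and only if its
composite to $\cM$ is. Therefore
$$\TSM\times_{\SM}T=\Sec(\cX,p).$$
As $\SM$ is a stack, Lemma \ref{Lem:stack} shows that $\TSM$ is one.

Now take for $T$ a noetherian smooth atlas of $\SM$. Theorem \ref{Th:relative}
shows that $\TSM$ is algebraic, and that $\TSM\to\SM$ is proper, quasifinite,
of Deligne--Mumford type and tame. By Theorem \ref{Th:classical}, the stack
$\TSM$ is then proper over $\bbS$ with finite diagonal. By (A) it has a proper
coarse space $\tsm$, whose universal property gives the square in (3). The map
$\tsm\to\sm$ is proper with finite geometric fibers, hence finite. Since $\sm$
is projective, so is $\tsm$.\qed

\end{document}
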